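# Continuous maps and countable paracompactness of Aronszajn trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that GCH is consistent with the existence of a countably paracompact special Aronszajn tree, answering a question of Watson. We show that consistently there is a countably paracompact, collectionwise Hausdorff tree that is not normal, answering a question of Nyikos. We also show that ◇ cannot be replaced by GCH in the theorem of Kunen, Larson and Steprāns on continuous maps of Aronszajn trees into the rationals.

## 1. Introduction

Trees carry the tree (interval) topology. A Hausdorff special Aronszajn tree is a non-metrizable Moore space, and its topological properties depend on the axioms of set theory. The main known results are these.

- Under $\mathrm{MA}_{\aleph_1}$, every Aronszajn tree has a continuous strictly increasing map into $\mathbb Q$ (see [KLS]). If it is Hausdorff, it is normal and countably paracompact (Fleissner [F1]).
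- Under ◇, some special Aronszajn tree has no continuous strictly increasing map into $\mathbb Q$ (Kunen, Larson and Steprāns [KLS]).
- If $2^{\aleph_0}<2^{\aleph_1}$, no special Aronszajn tree is normal (Devlin and Shelah [DS2]).
- If $V=L$, no special Aronszajn tree is countably paracompact (see Watson [W1]).
- In ZFC, every normal tree is countably paracompact (see [F2] and [Ny, §4]).

Watson [W2] asked whether $2^{\aleph_0}<2^{\aleph_1}$ already implies that special Aronszajn trees are not countably paracompact. Nyikos [Ny, Problem 4.25] asked whether ZFC proves that every countably paracompact, collectionwise Hausdorff tree is normal. I know of no earlier solution to either problem. Both answers are negative. All consistency statements below are relative to ZFC alone.

**Theorem A.** *GCH is consistent with the existence of a countably paracompact special Aronszajn tree.*

By [DS2], this tree is not normal.

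**Theorem B.** *It is consistent that some Aronszajn tree is countably paracompact and collectionwise Hausdorff, but not normal.*

**Theorem C.** *GCH is consistent with the statement that every Aronszajn tree has a continuous strictly increasing map into $\mathbb Q$.*

Unlike Theorem C, Theorem A cannot hold for all special Aronszajn trees at once.

**Theorem D.** *If $2^{\aleph_0}<2^{\aleph_1}$, then some special Aronszajn tree is not countably paracompact.*

**Method.** A tree is countably paracompact exactly when every monotone map into $\omega$ lies below a continuous one. We add such majorants using Shelah's method of promises ([Sh, V.6], [AS]). To iterate without adding reals, we need the promises to be *closed* subtrees. A continuous map into $\mathbb Q$ supplies these: cut the tree at an irrational value. The main work is to keep enough closed subtrees throughout the iteration.

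The limit step is modelled on the preservation of Suslin trees ([AS], [Mi]). Interleaving club-shooting forcings to remove stationary antichains is an idea from [Sh, IX.4] and [Sc].

## 2. Preliminaries

Unless stated otherwise, a *tree* is a downward closed $T\subseteq\omega^{<\omega_1}$ of height $\omega_1$ with countable levels $T_\alpha$. Every rooted Hausdorff $\omega_1$-tree has this form. We write $|t|$ for the height of $t$. The set $\hat t=\{s:s\subseteq t\}$ is compact and open. Let $\Lambda$ be the club of countable limits of limit ordinals.

For limit $\delta$, a *$\delta$-branch* is a $b\in\omega^\delta$ whose proper initial segments lie in $T$. It need not itself lie in $T$. Put
$$F^*(b)=\sup_{\xi<\delta}F(b|\xi).$$
*Monotone* means non-decreasing. A monotone map $F$ into $\omega$ or $\mathbb Q$ is continuous iff $F(t)=F^*(t)$ at every node of limit height.

A *tuple* is a finite nonempty sequence of nodes, or of branches, of a common height. Tuples are ordered and restricted coordinatewise. If $\bar s$ is a tuple of distinct nodes, the *derived tree* $T(\bar s)$ consists of the tuples of nodes extending $\bar s$. A *subtree* is a downward closed subset. A tuple $\bar b$ of $\delta$-branches *runs through* $Z$ if $\bar b|\xi\in Z$ for all sufficiently large $\xi<\delta$.

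A *model* is a countable $M\prec H(\theta)$, with $\theta$ large and regular, that contains the objects under discussion. Put $\delta_M=M\cap\omega_1$. If a tuple of $\delta_M$-branches runs through $Z\in M$, then $Z$ is uncountable.

**Lemma 2.1.** *$T$ is countably paracompact iff for every monotone $f:T\to\omega$ there is a continuous monotone $F:T\to\omega$ with $F\ge f$.*

*Proof.* Assume the second condition, and let $\{O_n:n<\omega\}$ be an open cover. Let $f(t)$ be the least $n$ with $\hat t\subseteq O_0\cup\dots\cup O_n$, and take a continuous $F\geq f$. The sets $O_i\cap F^{-1}\{n\}$, for $i\le n$, form a locally finite open refinement.

Conversely, given $f$, let $\mathcal V$ be a locally finite open refinement of the cover by the open sets $\{f\le n\}$. Let $H_n$ be the union of those members of $\mathcal V$ on which $f$ takes a value greater than $n$. Each $\hat t$ meets only finitely many members of $\mathcal V$, so $F(t)=\min\{n:\hat t\cap H_n=\emptyset\}$ is defined. It is monotone and $F\geq f$. It is continuous because each $H_n$ is open. ∎

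A forcing $Q$ is *$\alpha$-proper* if the following holds. For every continuous chain of models $(M_\xi)_{\xi\le\alpha}$ with $(M_\eta)_{\eta\le\xi}\in M_{\xi+1}$ for $\xi<\alpha$, each $p\in Q\cap M_0$ has an extension that is generic for every $M_\xi$.

An *arrow* $e:N\to N'$ is an elementary embedding between countable transitive sets such that $e\in N'$ and $N$ is countable in $N'$. When discussing arrows we identify a model with its transitive collapse. Given an arrow $e:M\to N$, an $M$-generic filter $G\subseteq Q\cap M$ is *$e$-prebounded* if, for every arrow $j:N\to N'$ with $G\in N'$, the set $je[G]$ has a lower bound in $je(Q)$. The forcing $Q$ is *completely proper* if, for every model $M$ and any two arrows with domain $M$, each $p\in Q\cap M$ lies in an $M$-generic filter that is prebounded for both.

**Theorem 2.2** (Shelah [Sh, VIII.4]; for this formulation see [EMM] and [Mo, Theorem 1.1]). *A countable support iteration of forcings that are completely proper and $\alpha$-proper for all $\alpha<\omega_1$ is proper and adds no reals.*

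## 3. Adding a continuous majorant

A *bush* is a set $U\subseteq T$ with a least element $u$, its *root*, such that:

1. if $u\subseteq s\subseteq t\in U$, then $s\in U$;
2. each $s\in U$ has infinitely many immediate successors in $U$, and has extensions in $U$ of every greater countable height;
3. if $t\in T$, $|t|\in\Lambda$ and $t$ runs through $U$, then $t\in U$.

Let $U_0,\dots,U_{n-1}$ be bushes whose roots have the same height. The *rectangle* $\bigotimes_i U_i$ is the set of tuples $\bar y$ with $y_i\in U_i$ for all $i$. A family $\mathcal B$ of bushes is a *base* if every uncountable subtree of every derived tree contains a rectangle with sides in $\mathcal B$.

Fix a family $\mathcal B$ of bushes and a monotone $f:T\to\omega$. A *promise* is a pair $(U,k)$ with $U\in\mathcal B$, $k<\omega$ and $f\le k$ on $U$. A condition of $Q=Q(f,\mathcal B)$ is a triple $p=(\alpha_p,F_p,\Pi_p)$, with *height* $\alpha_p<\omega_1$, such that:

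- **(Q1)** $F_p:T_{\le\alpha_p}\to\omega$ is continuous and monotone, $F_p\ge f$, and $F_p(\emptyset)=f(\emptyset)$.
- **(Q2)** If $|s|<\alpha_p$, then $F_p(t)=\max\{F_p(s),f(t)\}$ for all but finitely many immediate successors $t$ of $s$.
- **(Q3)** $\Pi_p$ is a countable set of promises whose roots have height at most $\alpha_p$. If $(U,k)\in\Pi_p$, $s\in U\cap T_{\le\alpha_p}$ and $F_p(s)\le k$, then $s$ has an extension $t\in U\cap T_{\alpha_p}$ with $F_p(t)\le k$.

Put $q\le p$ if $F_q\supseteq F_p$ and $\Pi_q\supseteq\Pi_p$. We regard $T$, $f$ and $\mathcal B$ as part of $Q$.

**Lemma 3.1.** *Let $p\in Q$, $v\in T_{\alpha_p+1}$ and $l<\omega$. Extend $F_p$ to the next level by $F(t)=\max\{F_p(t|\alpha_p),f(t)\}$, and then raise $F(v)$ to $l$ if it is smaller. With the same promises, this is a condition.*

*Proof.* Only (Q3) needs comment. Each node of a bush has an immediate successor in that bush other than $v$. ∎

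### Fusion

A *bound at level $\gamma$* is a finite set of pairs $(t,k)\in T_\gamma\times\omega$ with $f(t)\le k$. For limit $\delta$, a *$\delta$-bound* is a finite set of pairs $(b,k)$, where $b$ is a $\delta$-branch and $f^*(b)\le k<\omega$. Both kinds restrict to bounds at lower levels. A condition $p$ *respects* a bound $h$ if $F_p(b|\alpha_p)\le k$ for all $(b,k)\in h$.

Fix a countable limit $\delta$. A *$\delta$-arena* is a set $R$ of conditions of height less than $\delta$ such that:

- only countably many promises occur in members of $R$;
- for $p\in R$, the extensions given by Lemma 3.1 can be found in $R$;
- if $p\in R$ respects a $\delta$-bound $h$ and $\beta<\delta$, then some $q\le p$ in $R$ of height at least $\beta$ respects $h$.

A *guess* for $R$ is a possible description of level $\delta$. It consists of:

- a countable set $B$ of $\delta$-branches;
- a function $g:B\to\omega$ with $g\ge f^*$;
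- for each promise $\pi=(U,k)$ occurring in $R$, a set $B_\pi\subseteq B$ containing an extension of every node of $U\cap T_{<\delta}$.

The *true guess* has $B=T_\delta$, $g=f|T_\delta$ and $B_\pi=U\cap T_\delta$.

Let $(p_n)$ be a descending sequence in $R$, and put $F=\bigcup_n F_{p_n}$. The sequence *obeys* a guess if its heights are cofinal in $\delta$ and:

- **(O1)** $g(b)\le F^*(b)<\omega$ for all $b\in B$;
- **(O2)** if $\pi=(U,k)\in\bigcup_n\Pi_{p_n}$, $s\in U\cap T_{<\delta}$ and $F(s)\le k$, then some $b\in B_\pi$ extends $s$ and has $F^*(b)\le k$.

If the sequence obeys the true guess, then
$$\Big(\delta,\ F\cup (F^*|T_\delta),\ \bigcup_n\Pi_{p_n}\Big)$$
is a condition below every $p_n$. We call it the *limit*.

Finitely many guesses $(B^i,g^i,(B^i_\pi)_\pi)$ are *compatible* if
$$g^j(b)\le k\quad\text{whenever }\pi=(U,k)\text{ and } b\in B^i_\pi\cap B^j,$$
including the case $i=j$. The true guess alone is compatible.

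Given compatible guesses, let $B=\bigcup_i B^i$, and let $g(b)$ be the largest of the defined values $g^i(b)$. A *position* is a pair $(p,h)$ in which $p\in R$ respects $h$, and $h$ is a finite set of pairs $(b,k)\in B\times\omega$ with $g(b)\le k$. A position $(q,h')$ extends $(p,h)$ if $q\le p$ and $h'\supseteq h$.

**Lemma 3.2.** *There are countably many dense sets of positions such that, if a descending sequence $(p_n,h_n)$ meets them all, then $(p_n)$ obeys each of the guesses.*

*Proof.* We use three kinds of sets.

(i) For $\beta<\delta$, require $\alpha_p\ge\beta$. This is dense because $R$ is an arena.

(ii) For $b\in B$, require that $b$ occurs in $h$ and $F_p(b|\alpha_p)\ge g(b)$. To achieve this, add $(b,k)$ to $h$ for a large $k$. Extend $p$, respecting $h$, to a height at which $b$ has separated from the other branches in $h$. Then apply Lemma 3.1 with $v$ the next node of $b$ and $l=g(b)$. The result respects $h$. These sets give (O1).

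(iii) Fix $i$, $\pi=(U,k)$ and $s\in U\cap T_{<\delta}$. Require one of the following: $\pi$ occurs in no extension of the position; or $F_p(s)>k$; or $(b,k)\in h$ for some $b\in B^i_\pi$ extending $s$. To check density, we may assume that $\pi\in\Pi_p$, $|s|\le\alpha_p$ and $F_p(s)\le k$. Take $t$ as in (Q3), and take $b\in B^i_\pi$ extending $t$. Compatibility gives $g(b)\le k$, so we can add $(b,k)$ to $h$. These sets give (O2). ∎

We call such a sequence a *fusion*. A fusion can start at any position and can meet countably many further dense sets. It satisfies $F^*(b)\le k$ for all $(b,k)\in\bigcup_n h_n$.

**Lemma 3.3.** *If $p$ respects a bound $h$ at level $\gamma\ge\alpha_p$, then some $q\le p$ of height $\gamma$ respects $h$ and has $\Pi_q=\Pi_p$.*

*Proof.* Use induction on $\gamma$. At successors use Lemma 3.1 with $l=0$. For limit $\gamma>\alpha_p$, the induction hypothesis shows that $\{q\le p:\alpha_q<\gamma,\ \Pi_q=\Pi_p\}$ is a $\gamma$-arena. Take the limit of a fusion for the true guess, starting at $(p,h)$. ∎

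So $Q$ adds a continuous monotone $F\ge f$ defined on all of $T$. In the extension, put
$$U^k=\{t\in U:F(t)\le k\}.$$
Suppose that $\omega_1$ is preserved, $(U,k)$ occurs in the generic filter, and $F\le k$ at the root of $U$. Then $U^k$ is a bush, by (Q1)–(Q3).

Lemma 3.3 and elementarity also show that $Q\cap M$ is a $\delta_M$-arena for every model $M$.

### Properness

Let $M$ be a model, and let $p\in Q\cap M$ respect a nonempty $\delta_M$-bound $h$. Only the least $k$ attached to each branch matters. After ignoring the other pairs and extending $p$ in $M$, we may assume:

$$h=\{(b_i,k_i):i<m\},\text{ and the nodes }b_i|\alpha_p\text{ are distinct.}\tag{$\star$}$$

Let $E\in M$ be a set of pairs $(q,\bar y)$. Define $Z_E$ to be the set of $\bar y\in T(\bar b|\alpha_p)$ such that $f(y_i)\le k_i$ for all $i$, and there is **no** $q\le p$ satisfying
$$\alpha_q\le|\bar y|,\qquad F_q(y_i|\alpha_q)\le k_i\ \ (i<m),\qquad (q,\bar y|\alpha_q)\in E .$$
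Then $Z_E$ is a subtree, and $Z_E\in M$.

**Lemma 3.4.** *Assume $(\star)$.*

1. *Either some $q\le p$ in $M$ respects $h$ and has $(q,\bar b|\alpha_q)\in E$, or $\bar b$ runs through $Z_E$.*
2. *Suppose $\bigotimes_{i<m} U_i\subseteq Z_E$, where $U_i\in\mathcal B\cap M$ has root $u_i$. Then some $p^*\le p$ in $M$ respects $h$, contains all the promises $(U_i,k_i)$, and has $F_{p^*}(u_i)\le k_i$ for all $i$.*

*Proof.* (1) Suppose $\bar b|\xi\notin Z_E$, where $\alpha_p\le\xi<\delta_M$. By elementarity there is a witness $q$ in $M$, and it is as required.

(2) Each node of $U_i$ is the $i$th coordinate of a member of $Z_E$, so $(U_i,k_i)$ is a promise. Let $\gamma$ be the height of the roots. Apply Lemma 3.3 in $M$ to the bound $\{(b_i|\gamma,k_i),(u_i,k_i):i<m\}$. Then add the promises. For these, (Q3) is trivial because their roots lie on the top level. ∎

**Lemma 3.5.** *Let $\mathcal B$ be a base, $M$ a model and $D\in M$ dense open. If $p\in Q\cap M$ respects a $\delta_M$-bound $h$, then so does some $q\le p$ in $D\cap M$.*

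*Proof.* We may assume $(\star)$. Let $E=\{(q,\bar y):q\in D\}$. If the conclusion fails, then $Z_E$ is uncountable by Lemma 3.4(1). So it contains a rectangle with sides $U_i\in\mathcal B\cap M$. Take $p^*$ from Lemma 3.4(2), and take $q\le p^*$ in $D$. By (Q3), there are $y_i\in U_i\cap T_{\alpha_q}$ with $F_q(y_i)\le k_i$. Then $q$ witnesses $\bar y\notin Z_E$, a contradiction. ∎

Thus, for any compatible guesses, a fusion in $Q\cap M$ can be chosen to generate an $M$-generic filter.

**Proposition 3.6.** *If $\mathcal B$ is a base, then $Q$ is $\alpha$-proper for all $\alpha<\omega_1$ and is completely proper.*

*Proof.* Let $(M_\xi)_{\xi\le\alpha}$ be a chain as in the definition of $\alpha$-properness, and write $\delta_\xi=\delta_{M_\xi}$. We prove the following by induction on $\alpha$:

> If $p\in Q\cap M_0$ respects a bound $h$ at level $\delta_\alpha$, then some $q\le p$ of height $\delta_\alpha$ respects $h$ and is generic for every $M_\xi$.

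For $\alpha=0$, take the limit of an $M_0$-generic fusion for the true guess, starting at $(p,h)$. For $\alpha=\xi+1$, apply the induction hypothesis to $h|\delta_\xi$, choosing the witness in $M_\alpha$ by elementarity. Then apply the case of one model to $M_\alpha$.

For limit $\alpha$, let $R$ consist of those $q\in Q\cap M_\alpha$ that are $M_\xi$-generic whenever $\xi<\alpha$ and $q\notin M_\xi$. We check that $R$ is a $\delta_\alpha$-arena. Given $q\in R$, let $\xi$ be least with $q\in M_\xi$. The extensions of Lemma 3.1 can be taken in $M_\xi$, and so lie in $R$. Given a $\delta_\alpha$-bound respected by $q$ and $\beta<\delta_\alpha$, choose $\eta\in[\xi,\alpha)$ with $\delta_\eta\ge\beta$. Apply the induction hypothesis to $(M_\zeta)_{\xi\le\zeta\le\eta}$ and the restriction of the bound to level $\delta_\eta$. A witness chosen in $M_{\eta+1}$ lies in $R$.

Now take the limit of a fusion in $R$ for the true guess, starting at $(p,h)$. The fusion eventually leaves each $M_\xi$ with $\xi<\alpha$. So the limit is generic for all these models, and hence for their union $M_\alpha$.

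For complete properness, let $e_i:M\to N_i$ ($i<2$) be arrows, and let $\delta=\delta_M$. Each $e_i$ fixes the hereditarily countable sets of $M$. So $e_i(T)$, $e_i(f)$ and $e_i(U)$ agree with $T$, $f$ and $U$ below level $\delta$. Also, $\delta$ is countable in $N_i$. Hence
$$B^i=e_i(T)_\delta,\qquad g^i=e_i(f)|B^i,\qquad B^i_{(U,k)}=e_i(U)\cap B^i$$
is a guess for $Q\cap M$.

These two guesses are compatible. Indeed, suppose $b\in B^i_{(U,k)}\cap B^j$. Then $b$ runs through $U$. Since $\delta\in\Lambda$, clause 3 in the definition of a bush, applied in $N_j$, gives $b\in e_j(U)$. Therefore $e_j(f)(b)\le k$.

Take an $M$-generic fusion for these guesses below the given condition. Let $G$ be the filter it generates, and let $F=\bigcup_{p\in G}F_p$. Suppose $e':N_i\to N'$ is an arrow and $G\in N'$. Since $e'$ fixes the hereditarily countable sets of $N_i$, the guess computed from $e'e_i$ is the same as the one computed from $e_i$. By (O1) and (O2), the triple
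$$\Big(\delta,\ F\cup(F^*|B^i),\ \bigcup_{p\in G}e'e_i(\Pi_p)\Big),$$
which belongs to $N'$, is a condition of $e'e_i(Q)$ below $e'e_i[G]$. ∎

## 4. Two starting trees

In this section and the next, the ground model satisfies GCH and ◇. We treat Theorems A and B in parallel, as Cases A and B.

### Case A

**Lemma 4.1.** *There is a tree $T$ with a continuous strictly increasing $\varphi:T\to\mathbb Q$ and a base $\mathcal B_0$ of size $\aleph_1$.*

*Proof.* We build $T$ and $\varphi$ level by level, with $\varphi(\emptyset)=0$, maintaining:

$(*)$ If $|s|<\gamma$ and $r>\varphi(s)$ is rational, then some $t\in T_\gamma$ extends $s$ and has $\varphi(t)=r$.

At successor levels, give each $s$ one immediate successor for each rational value above $\varphi(s)$.

Call a subtree $W$ of $T(\bar s)$ *thin* if, for all $\bar x\in T(\bar s)$ and all rationals $r_i>\varphi(x_i)$, there is a tuple $\bar y\supseteq\bar x$ outside $W$ with $\varphi(y_i)<r_i$ for all $i$. The same definition applies within $T_{<\delta}$.

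At a limit $\delta$, let $J$ be the set of pairs $j=(s_j,r_j)\in T_{<\delta}\times\mathbb Q$ with $\varphi(s_j)<r_j$. Consider finite partial assignments $j\mapsto x_j\in T_{<\delta}$ with $x_j\supseteq s_j$ and $\varphi(x_j)<r_j$. An assignment is strengthened by enlarging its domain and extending its nodes. By $(*)$, meeting countably many dense sets produces $\delta$-branches $b_j\supseteq s_j$ with $\varphi^*(b_j)=r_j$.

Suppose the ◇-sequence presents at $\delta$ a tuple $\bar s$ and a thin subtree $W$ of $T_{<\delta}(\bar s)$. Then we also arrange that no tuple $(b_{j_0},\dots,b_{j_{n-1}})$ with distinct indices runs through $W$. Each such requirement is dense: extend the nodes $x_{j_i}$ to a common height at least $|\bar s|$, and use thinness if the resulting tuple extends $\bar s$. Put $T_\delta=\{b_j:j\in J\}$ and $\varphi(b_j)=r_j$.

A thin subtree of $T(\bar s)$ has a thin restriction at club many $\delta$. At such a $\delta$ where it is guessed correctly, it has no element of height $\delta$. So thin subtrees are countable.

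Let $\mathcal B_0$ consist of the sets
$$\{t\supseteq s:\varphi(t)<\rho\},\qquad \rho>\varphi(s)\text{ irrational}.$$
They are closed because $\varphi$ is continuous and rational-valued. By $(*)$ they are bushes. A subtree that is not thin contains a rectangle of such sets, so $\mathcal B_0$ is a base. ∎

In Case A, put $I(t)=\emptyset$ for every $t$.

### Case B

By a theorem of Jensen (see [DJ, Ch. V]), ◇ gives a Suslin tree $S$ all of whose derived trees are Suslin. We may take $S$ so that each node has infinitely many immediate successors and has extensions on all higher levels.

For each $\delta\in\Lambda$, choose a $(\delta+\omega)$-branch $a_\delta$ of $S$ that is not in $S$. Put
$$t_\delta=a_\delta|\delta,\qquad A=\{a_\delta:\delta\in\Lambda\},\qquad T=S\cup A.$$
Let $\mathcal B_0$ consist of the cones $\{t\in S:t\supseteq s\}$ for $s\in S$. They are bushes of $T$, because $\delta+\omega\notin\Lambda$. Put
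$$I(t_\delta)=\{s:t_\delta\subseteq s\subsetneq a_\delta\},$$
and put $I(t)=\{t\}$ for all other $t$.

### Good models

In either case, call a model $M$ *$\mathcal B$-good* if the following holds.

> Whenever $Z\in M$ is a subtree of a derived tree, and a tuple $\bar t$ of nodes of height $\delta_M$ runs through $Z$, there is a rectangle $\bigotimes_i U_i\subseteq Z$ with $U_i\in\mathcal B\cap M$ and $I(t_i)\subseteq U_i$ for all $i$.

If some model is $\mathcal B$-good, then $\mathcal B$ is a base. Indeed, every uncountable subtree in $M$ has an element of height $\delta_M$, and so contains a rectangle. Elementarity then gives the same for all uncountable subtrees.

**Lemma 4.2.** *In the ground model, every model is $\mathcal B_0$-good.*

*Proof.* Case A follows from Lemma 4.1 and elementarity.

In Case B, let $\bar t$ run through $Z\subseteq T(\bar s)$. Consider the tuples of $S(\bar s)$ that either lie outside $Z$ or have all their extensions from $S(\bar s)$ in $Z$. They form a dense open subset of a Suslin tree. This set therefore contains a whole level, which can be chosen in $M$. So for some $\xi<\delta_M$, the cones above the nodes $t_i|\xi$ form the required rectangle. ∎

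## 5. Proofs of Theorems A and B

We use a countable support iteration $(P_\xi)_{\xi\le\omega_2}$, together with an increasing sequence of families of bushes $\mathcal B_\xi\in V[G_\xi]$. At limit stages we take the union of the earlier families. There are two kinds of iterand.

- The forcing $Q(f,\mathcal B_\xi)$, for a monotone $f:T\to\omega$ in $V[G_\xi]$. Then $\mathcal B_{\xi+1}$ consists of $\mathcal B_\xi$ and those sets $U^k$, for $U\in\mathcal B_\xi$ and $k<\omega$, that are bushes.
- In Case B only, the forcing $C(X)$, for an antichain $X\subseteq T$ in $V[G_\xi]$. Its conditions are the countable closed subsets of $\omega_1$ disjoint from $\{|t|:t\in X\}$, ordered by end-extension. Then $\mathcal B_{\xi+1}=\mathcal B_\xi$.

A *task* for a model $M$ is a pair $(\dot W,\bar t)$. Here $\dot W\in M$ is a name for a subtree of some $T(\bar s)$ with $\bar s\in M$, and $\bar t\in T(\bar s)$ has height $\delta_M$. There are countably many tasks.

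**Lemma 5.1.** *Work in $V[G_\xi]$, and let $Q$ be an iterand of either kind. If $M$ is $\mathcal B_\xi$-good, then each $p\in Q\cap M$ has an $M$-generic extension forcing that $M[G]$ is $\mathcal B_{\xi+1}$-good.*

*Proof.* Let $\delta=\delta_M$.

*The forcing $Q(f,\mathcal B_\xi)$.* The family $\mathcal B_\xi$ is a base, so Lemma 3.5 applies. In Case B, first use Lemma 3.1 to extend $p$ in $M$ so that
$$F_p(t_\delta|\alpha_p)\ge f(a_\delta).\tag{1}$$
We then build an $M$-generic fusion for the true guess, treating each task $(\dot W,\bar t)$ along the way.

Let $(p,h)$ be the current position, and let $n$ be the length of $\bar t$. Enlarge $h$ so that every $t_i$ occurs in it. Extend $p$ so that $\alpha_p\ge|\bar s|$ and $(\star)$ holds, with $b_i=t_i$ for $i<n$. Let
$$E=\{(q,\bar y):q\Vdash (y_0,\dots,y_{n-1})\notin\dot W\}.$$
If the first alternative of Lemma 3.4(1) holds, move to that condition $q$. It forces that $\bar t$ does not run through $\dot W$.

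Otherwise $\bar b$ runs through $Z_E$. Since we use the true guess, $\bar b$ is a tuple of nodes. Goodness gives a rectangle $\bigotimes_{i<m}U_i\subseteq Z_E$ with $U_i\in\mathcal B_\xi\cap M$ and $I(b_i)\subseteq U_i$. Move to the condition $p^*$ of Lemma 3.4(2). It forces each $U_i^{k_i}$ to be a bush. We claim that
$$p^*\Vdash\ \bigotimes_{i<n}U_i^{k_i}\subseteq\dot W.\tag{2}$$

If not, some $q\le p^*$ forces a particular $\bar z$ to lie in this rectangle and outside $\dot W$. We may assume $\alpha_q\geq|\bar z|$. By (Q3), choose $y_i\in U_i\cap T_{\alpha_q}$ with $F_q(y_i)\le k_i$ for $i<m$, and with $y_i\supseteq z_i$ for $i<n$. Since $\dot W$ is downward closed, $(q,\bar y)\in E$. This contradicts $\bar y\in Z_E$, and proves (2).

Let $q$ be the limit of the fusion. In Case A it is as required.

In Case B, (1) shows that $\{(a_\delta,F_q(t_\delta))\}$ is a bound at level $\delta+\omega$. By Lemma 3.3, extend $q$ so that $F$ is constant from $t_\delta$ to $a_\delta$. In each instance of (2), the fusion guarantees $F(t_i)\le k_i$. Hence $I(t_i)\subseteq U_i^{k_i}$. These bushes belong to $\mathcal B_{\xi+1}\cap M[G]$, so $M[G]$ is good.

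*The forcing $C(X)$.* First, $X\cap T_\delta=\emptyset$. Indeed, a node $t\in X\cap T_\delta$ would run through the subtree of strict predecessors of members of $X$. By goodness it would belong to that subtree, which is impossible for an antichain.

By elementarity, $X$ misses unboundedly many levels. So every $M$-generic descending sequence has a lower bound, namely its union together with $\delta$.

To treat a task at a condition $p\in M$, let $W'=\{\bar y:p\Vdash\bar y\in\dot W\}$. This is a subtree in $M$. If $\bar t$ runs through $W'$, goodness gives the required rectangle inside $W'$. Otherwise, extend $p$ in $M$ to force that $\bar t$ does not run through $\dot W$. ∎

Now let $M$ be a model in $V$, and let $\xi\in M$. Call $q\in P_\xi$ *good* if it is $(M,P_\xi)$-generic and forces that $M[G_\xi]$ is $\mathcal B_\xi$-good.

**Lemma 5.2.** *Let $\xi\le\gamma\le\omega_2$ be in $M$, and let $\dot p$ be a $P_\xi$-name. Suppose $q\in P_\xi$ is good and forces that $\dot p\in P_\gamma\cap M$ and $\dot p|\xi\in G_\xi$. Then there is a good $q^+\in P_\gamma$ with $q^+|\xi=q$ that forces $\dot p\in G_\gamma$.*

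*Proof.* We follow the usual proof that properness is preserved (see [Ab]), by induction on $\gamma$. The successor step follows from the induction hypothesis and Lemma 5.1.

For limit $\gamma>\xi$, choose $\xi=\gamma_0<\gamma_1<\cdots$ in $M$, cofinal in $M\cap\gamma$. List the dense open subsets of $P_\gamma$ in $M$ as $D_n$, and the tasks for $P_\gamma$ as $(\dot W_n,\bar t_n)$. Put $q_0=q$ and $\dot p_{-1}=\dot p$. We construct good $q_n\in P_{\gamma_n}$ with $q_{n+1}|\gamma_n=q_n$, and $P_{\gamma_n}$-names $\dot p_n$, such that
$$q_n\Vdash\quad \dot p_n\in D_n\cap M,\quad \dot p_n\le\dot p_{n-1},\quad \dot p_n|\gamma_n\in G_{\gamma_n}.$$

To define $p_n$, work in $V[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$. Let $P'=\{r\in P_\gamma:r|\gamma_n\in G_{\gamma_n}\}$, which contains $p_{n-1}$. In the derived tree associated with $\dot W_n$, put
$$W'=\{\bar y:\text{no }r\le p_{n-1}\text{ in }P'\text{ forces }\bar y\notin\dot W_n\}.$$
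This is a subtree in $M[G_{\gamma_n}]$. It is contained in $W_n$ whenever $G_\gamma$ extends $G_{\gamma_n}$ and contains $p_{n-1}$.

If $\bar t_n$ runs through $W'$, then goodness of $M[G_{\gamma_n}]$ already supplies the rectangle required for this task. Otherwise, by elementarity, some $r\le p_{n-1}$ in $P'\cap M$ forces that $\bar t_n$ does not run through $\dot W_n$, and we pass to $r$. In both cases, extend further in $P'\cap M$ to some $p_n\in D_n$. The induction hypothesis, applied to $q_n$ and $\dot p_n|\gamma_{n+1}$, gives $q_{n+1}$.

As in the usual proof, $q^+=\bigcup_n q_n$ forces every $\dot p_n$ into $G_\gamma$. So it is $M$-generic, and every task has been treated. ∎

Take $\xi=0$ and use Lemma 4.2. It follows that every $P_\gamma$ is proper. It also follows that, in $V[G_\gamma]$, every element of $H(\omega_2)$ belongs to a $\mathcal B_\gamma$-good model. In particular, $\mathcal B_\gamma$ is a base.

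The iterands $C(X)$ need not be proper. We therefore include the standard chain condition argument, to show that it needs only properness of the whole iteration.

**Lemma 5.3.** *For $\gamma<\omega_2$, the forcing $P_\gamma$ is $\aleph_2$-c.c. and forces CH. Hence $P_{\omega_2}$ is $\aleph_2$-c.c.*

*Proof.* Use induction on $\gamma$. At each $\xi<\gamma$ we have CH and $|\mathcal B_\xi|\le\aleph_1$. So we may regard each iterand as an ordering of a subset of $\omega_1$.

Let $\sigma:M\to M'$ be an isomorphism of models that fixes the iteration up to $\gamma$ and a surjection $\omega_1\to\gamma$. Then $\sigma$ fixes $M\cap\omega_1$ and $M\cap\gamma$ pointwise. Suppose $G_\gamma$ contains an $M$-generic condition. We show that $\sigma[G_\xi\cap M]\subseteq G_\xi$, by induction on $\xi\in M\cap(\gamma+1)$.

Let $r\in G_\xi\cap M$. Then $r$ and $\sigma(r)$ have the same support. For $\eta$ in this support, some $r'\in G_\eta\cap M$ decides $r(\eta)$. Then $\sigma(r')\in G_\eta$ gives $\sigma(r)(\eta)$ the same value. So $\sigma(r)\in G_\xi$.

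Consequently, each $p\in P_\gamma\cap M$ is compatible with $\sigma(p)$. Also, every $M$-generic condition forces $\dot x=\sigma(\dot x)$ for each name $\dot x\in M$ of a real. By CH there are only $\aleph_1$ isomorphism types of models with finitely many distinguished elements. So there is no antichain of size $\aleph_2$, and no condition forces $\aleph_2$ names of reals to be distinct.

The last assertion follows by applying the $\Delta$-system lemma to supports. ∎

Counting names, each $P_\gamma$ has a dense subset of size at most $\aleph_2$ and forces $2^{\aleph_1}=\aleph_2$. Every subset of $\omega_1$ in the final model appears at an earlier stage. By the usual bookkeeping, we can therefore treat every monotone $f:T\to\omega$ of the final model, and in Case B every antichain. By Lemma 2.1, $T$ is countably paracompact in the final model.

**Proof of Theorem A.** In Case A, every iterand has the form $Q(f,\mathcal B_\xi)$ with $\mathcal B_\xi$ a base. By Proposition 3.6 and Theorem 2.2, no reals are added. Together with the size and chain condition of $P_{\omega_2}$, this gives GCH. The map $\varphi$ still witnesses that $T$ is a special Aronszajn tree. ∎

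**Proof of Theorem B.** Work in the final model of Case B. An uncountable branch would contain a bush, so $T$ is Aronszajn.

*$T$ is collectionwise Hausdorff* (compare [DS3]). A closed discrete set $Y$ meets each $\hat t$ in a finite set, so it is a countable union of antichains. Hence some club $C$ contains no height of a member of $Y$. The nodes with heights outside $C$ form a disjoint union of countable open subspaces, one for each gap of $C$. Each of these subspaces is metrizable. So the points of $Y$ have pairwise disjoint neighbourhoods.

*$T$ is not normal.* The sets $A$ and $H=\{t:|t|\in\Lambda\}$ are closed and disjoint. Suppose that $O\supseteq A$ is open and $\overline O\cap H=\emptyset$. For each $\delta\in\Lambda$, choose $s_\delta\in O$ with $t_\delta\subsetneq s_\delta\subsetneq a_\delta$.

Each $t\in T$ extends only finitely many $s_\delta$. Otherwise the union of the first $\omega$ of them would lie in $\overline O\cap H$. Let $N(t)$ be their number.

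Take a good model $M$ containing $N$, and let $\delta=\delta_M$. The subtree $Z=\{t:N(t)\le N(t_\delta)\}$ belongs to $M$, and $t_\delta$ runs through it. Goodness gives $s_\delta\in I(t_\delta)\subseteq Z$. But $N(s_\delta)>N(t_\delta)$, a contradiction. ∎

## 6. Proof of Theorem C

This is a continuous version of Shelah's specializing forcing [Sh, V.6].

It suffices to treat trees in the sense of §2. Given any Aronszajn tree, add a root, and insert a new node immediately below each class of limit nodes having the same predecessors. The result is a rooted Hausdorff Aronszajn tree. A continuous strictly increasing map on it yields one on the original tree: give each old limit node the value of the node inserted below it.

So let $T\subseteq\omega^{<\omega_1}$ be Aronszajn. We modify the definitions of §3 as follows.

- A *promise* is a pair $\pi=(W,\bar r)$ with $\bar r\in\mathbb Q^n$. Here $W$ is a nonempty downward closed set of $n$-tuples, each of which has extensions in $W$ of all greater countable heights.
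- A *condition* is a triple $(\alpha,F,\Pi)$. The map $F:T_{\le\alpha}\to\mathbb Q$ is continuous and strictly increasing, with $F(\emptyset)=0$, and $\Pi$ is a countable set of promises. For each $(W,\bar r)\in\Pi$, there must be infinitely many pairwise disjoint $\bar x\in W_\alpha$ that are *low*, meaning that $F(x_i)<r_i$ for all $i$.
- A *bound* is a finite set of pairs $(b,r)$ with $r\in\mathbb Q$. A condition $p$ *respects* it if $F_p(b|\alpha_p)<r$ for each pair.
- A *guess* consists of a countable set $B$ of $\delta$-branches and sets $B_\pi\subseteq B^n$, where $B_\pi$ contains an extension of every member of $W_{<\delta}$. The true guess has $B=T_\delta$ and $B_\pi=W_\delta$. Any finitely many guesses count as compatible.
- A sequence with heights cofinal in $\delta$ *obeys* a guess if $F^*$ is rational on $B$ and, for each promise $\pi$ of the sequence, infinitely many pairwise disjoint $\bar b\in B_\pi$ satisfy $F^*(b_i)<r_i$ for all $i$.
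- In a *position* $(p,h)$, the bound $h$ is a finite partial function from $\bigcup_i B^i$ to $\mathbb Q$.

We verify the counterparts of Lemmas 3.1, 3.2, 3.3 and 3.5.

**One step.** *Let $c$ be a finite partial function from $T_{\alpha_p+1}$ to $\mathbb Q$ with $c(t)>F_p(t|\alpha_p)$. Then $p$ has an extension of height $\alpha_p+1$, with the same promises, that agrees with $c$.*

List the promises of $p$, each infinitely often. For each entry, choose a low tuple disjoint from those chosen earlier and from the predecessors of $\operatorname{dom}c$. Extend it one level in $W$, and assign values that keep it low. Give the remaining nodes any values above those of their predecessors.

**Fusion.** Given a position $(p,h)$, we can put any $b\in\bigcup_iB^i$ into $\operatorname{dom}h$. We can extend $p$ until the branches of $h$ have separated. One further step then brings the value on each such branch $b$ within $1/l$ of $h(b)$, while keeping it below $h(b)$. The resulting dense sets ensure $F^*(b)=h(b)\in\mathbb Q$.

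If $\pi\in\Pi_p$, we can choose a low tuple at height $\alpha_p$ that avoids the branches of $h$, and extend it to some $\bar b\in B^i_\pi$. We then add its coordinates to $\operatorname{dom}h$, with $F_p(b_j|\alpha_p)<h(b_j)<r_j$. The resulting dense sets give arbitrarily large finite disjoint families of the required kind, and hence an infinite one. This proves the counterpart of Lemma 3.2.

To make the limit respect a given bound at level $\delta$, start from a position with slightly smaller values.

**Extension.** Lemma 3.3 now follows as before. Moreover, given a rational $\varepsilon>0$, we may require
$$F_q(t)<F_p(t|\alpha_p)+\varepsilon\quad\text{at all new nodes }t.\tag{3}$$
To achieve this, replace each increment $d=F_q(t)-F_p(t|\alpha_p)$ by $\varepsilon d/(\varepsilon+d)$. This preserves rationality, continuity and strict monotonicity, and it only lowers values.

**Dense sets.** We use the standard fact that, for each promise $(W,\bar r)$, all sufficiently high levels of $W$ contain infinitely many pairwise disjoint tuples.

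To prove it, note that one such level suffices. If there is none, then for every $\gamma$ some finite $E_\gamma\subseteq T_\gamma$ meets all tuples of $W_\gamma$. Take a uniform ultrafilter on an uncountable set of $\gamma$ on which $|E_\gamma|$ is constant. Choose $\bar x^\beta\in W_\beta$ for every $\beta$. For each $\beta$, there are $i,j$ such that $x_i^\beta$ lies below the $j$th element of $E_\gamma$ for almost all $\gamma$. Uncountably many $\beta$ share the same $(i,j)$. This gives an uncountable chain in $T$, a contradiction.

Now suppose that Lemma 3.5 fails for $p$, $D$ and $h=\{(b_i,r_i):i<n\}$. Let $Z$ be the set of tuples $\bar y\supseteq\bar b|\alpha_p$ for which no $q\le p$ in $D$ has $\alpha_q\le|\bar y|$ and $F_q(y_i|\alpha_q)<r_i$ for all $i$. Then $Z\in M$ and $\bar b$ runs through $Z$, so $Z$ is uncountable.

Let $W$ consist of the tuples with uncountably many extensions in $Z$. Then $(W,\bar r)$ is a promise, and $W_\gamma\subseteq Z$ for $\gamma\geq\alpha_p$. Choose $\gamma>\alpha_p$ such that $W_\gamma$ contains infinitely many pairwise disjoint tuples. By (3), extend $p$ to height $\gamma$ so that all of $W_\gamma$ is low. Add the promise $(W,\bar r)$, and extend to some $q\in D$. A low tuple in $W_{\alpha_q}$ now contradicts the definition of $Z$.

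**Iteration.** The proof of Proposition 3.6 now applies, with $B^i_\pi=e_i(W)_\delta$ and with no compatibility to check. So the forcing is completely proper and $\alpha$-proper for all $\alpha<\omega_1$.

Let $\sigma:M\to M'$ be an isomorphism of models that fixes the forcing. Then $\sigma(p)=(\alpha_p,F_p,\sigma[\Pi_p])$, and $\sigma(W)$ agrees with $W$ below $\delta=\delta_M$. Below any $p\in M$, take an $M$-generic fusion obeying both the true guess and the guess with $B=T_\delta$ and $B_\pi=\sigma(W)_\delta$. Let $G$ be the filter it generates. Adding the $\sigma$-images of its promises to its limit gives a lower bound for $G\cup\sigma[G]$.

This verifies Shelah's $\aleph_2$-properness isomorphism condition [Sh, VIII.2.1]. Under CH, a countable support iteration of length at most $\omega_2$ of forcings satisfying that condition is $\aleph_2$-c.c. [Sh, VIII.2.4].

Each forcing has size at most $2^{\aleph_1}$. Starting from GCH, the usual bookkeeping therefore treats all Aronszajn trees in $\omega_2$ steps. By Theorem 2.2 no reals are added, and GCH is preserved. ∎

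## 7. Proof of Theorem D

Call $S\subseteq\omega_1$ *large* if for every $c:2^{<\omega_1}\to2$ there is $g\in2^{\omega_1}$ such that, for every $x\in2^{\omega_1}$, the set $\{\delta\in S:c(x|\delta)=g(\delta)\}$ is stationary. Devlin and Shelah [DS1] proved that if $2^{\aleph_0}<2^{\aleph_1}$, the sets that are not large form a proper normal ideal. By Ulam's theorem, we can partition $\omega_1$ into large sets $S_k$, for $k<\omega$.

For each $g\in2^{\omega_1}$ we build a tree $T$, a strictly increasing $\varphi:T\to\mathbb Q$ and a monotone $f:T\to\omega$. Their parts below $\delta$ will depend only on $g|\delta$. We maintain $(*)$ of Lemma 4.1 with the additional requirement $f(t)=f(s)$. Successor levels are built as before, and immediate successors inherit the value of $f$.

Let $\delta$ be a limit. For each $s\in T_{<\delta}$ and each rational $r>\varphi(s)$, infinitely many $\delta$-branches $b\supseteq s$ satisfy $\varphi^*(b)=r$ and $f^*(b)=f(s)$. By a fixed rule, choose disjoint countable sets $B^0_\delta$ and $B^1_\delta$ of such branches, each containing one for every pair $(s,r)$. Put $T_\delta=B^0_\delta\cup B^1_\delta$, and put $\varphi=\varphi^*$ on this level. If $\delta\in S_k$, put
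$$f=f^*\ \text{ on }B_\delta^{g(\delta)},\qquad f=f^*+k+1\ \text{ on }B_\delta^{1-g(\delta)}.$$

For $K\subseteq T_{<\delta}$, let $c(g|\delta,K)=1$ if some member of $B^0_\delta$ runs through $K$, and let it be $0$ otherwise. Code these pairs by binary sequences in the usual way, and use the largeness of each $S_k$. We obtain $g$ such that its tree $T$ has the following property: for every $K\subseteq T$ and every $k$, there is a limit $\delta\in S_k$ with
$$c(g|\delta,K\cap T_{<\delta})=g(\delta).$$

Suppose that $F\ge f$ is a continuous monotone map of this tree into $\omega$. For some $k$, the closed subtree $K=\{F\le k\}$ is uncountable. Take $\delta\in S_k$ as above.

If $g(\delta)=1$, then $K$ meets $B^0_\delta$ because $K$ is closed. This is impossible, since $f>k$ on $B^0_\delta$.

If $g(\delta)=0$, then $K$ misses $B^0_\delta$. It also misses $B^1_\delta$, where $f>k$. So $K$ misses level $\delta$ and is countable, again a contradiction.

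By Lemma 2.1, $T$ is not countably paracompact. ∎
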